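\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}

\begin{document}
\title[Dirichlet kernel and summation by parts]
{Boundedness of Dirichlet kernel for discrete orthogonal polynomials
by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Obermaier and Szwarc proved that expansions of continuous functions in
orthogonal polynomials converge uniformly, for a class of recurrence
relations with exponentially decaying coefficients. We give a short proof
which works directly with the recurrence. It needs neither nonnegative
linearization nor any information on the position of the mass points, and
it shows that four of the six original assumptions can be dropped.
\end{abstract}
\maketitle

\section{Introduction}
The Lebesgue constants of the trigonometric system grow like $\log n$, so
the Fourier series of a continuous function may fail to converge uniformly.
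Algebraic polynomials on an interval do no better. By a theorem of Faber
\cite{F}, the space $C([-1,1])$ has no Schauder basis $\{P_n\}_{n=0}^\infty$
of polynomials with $\deg P_n=n$.

On countable compact sets such bases can exist, and can even be orthogonal.
For the set $\{0\}\cup\{q^n\}_{n=0}^\infty$, $0<q<1$, Obermaier \cite{O}
showed that the little $q$-Legendre polynomials form one. Obermaier and
Szwarc extended this to certain little $q$-Jacobi and little $q$-Laguerre
polynomials \cite{OS1,OS2}. Then, in \cite[Theorem 2]{OS}, they obtained a
general result whose assumptions involve only the recurrence coefficients.

The proof in \cite{OS} has three stages. First, a criterion of
M\l otkowski and Szwarc \cite{MS} gives nonnegative product linearization,
and through it a uniform bound for the polynomials $R_n$, normalized by
$R_n(0)=1$, on the support of the measure. Next, the mass points are located
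and separated by eigenvalue estimates, and their masses are estimated by an
induction on ratios of consecutive polynomials. Finally, the separation
controls the denominator $x-y$ in the Christoffel--Darboux formula for the
Dirichlet kernel $K_n(x,y)$.

In this paper we sum by parts instead:
\begin{equation}\label{abel}
K_n(x,y)=\sum_{k=0}^{n-1}\bigl(R_k(x)-R_{k+1}(x)\bigr)K_k(0,y)
+R_n(x)K_n(0,y).
\end{equation}
No denominator appears, so the mass points need not be separated, or even
mentioned. It is enough to show that the sequence $\{R_k(x)\}_{k=0}^\infty$
has uniformly bounded variation and that the kernels at the single point $0$
are bounded in $L^1$. Both facts follow quickly once the $R_n$ are known to
be bounded on the support, and this bound is obtained by reading the
recurrence at the index where $|R_n(x)|$ is largest. The only theorems we
quote in the proof are those of Favard and Weierstrass.

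Several ingredients are borrowed. The setting and notation are those of
\cite{OS}. So are three ideas: cutting the integral at the scale $q^n$,
gaining powers of $x$ by iterating the recurrence, and bounding the measure
near $0$ by keeping $R_n$ away from zero there. Looking at the largest
coordinate of an eigenvector is the standard proof of Gershgorin's theorem.
For little $q$-Legendre polynomials, decay estimates sharper than
(\ref{decay}) below were obtained by Kahler \cite[Lemma 2.1]{K} by means of
continued fractions.

We write $a_n\sim b_n$ if $a_n/b_n$ lies between two positive constants. The
letter $C$ stands for a positive constant which may change from one
occurrence to the next. It never depends on the points $x,y$ or on the
indices $j,k,m,n$.

\section{Polynomials and orthogonality measure}
Let $\alpha_0=0$, let $\gamma_n,\alpha_{n+1}>0$ for $n\ge0$, and put
$\beta_n=\alpha_n+\gamma_n$. Define polynomials by $R_{-1}=0$, $R_0=1$ and
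\begin{equation}\label{rec}
xR_n(x)=-\gamma_nR_{n+1}(x)+\beta_nR_n(x)-\alpha_nR_{n-1}(x).
\end{equation}
Then $R_n(0)=1$. Define weights by $h(0)=1$ and
$\alpha_{n+1}h(n+1)=\gamma_nh(n)$. Our only assumption is that
\begin{equation}\label{hyp}
\gamma_n\sim q^n,\qquad h(n)\sim s^n,\qquad\text{where } 0<q<1<s.
\end{equation}
It implies $\alpha_n\le Cq^n$, and hence $\beta_n\le Cq^n$. Since the
coefficients are bounded, Favard's theorem (see \cite{CH}) provides a unique
probability measure $\mu$ on $\mathbb R$ such that
$$\int R_nR_m\,d\mu=\frac{\delta_{nm}}{h(n)},$$
and its support $S$ is compact.

\medskip
\noindent{\bf Remark 1.} The six assumptions of \cite{OS} are as follows,
with $0<q<1<s$ and $\lambda_n=\sqrt{\alpha_{n+1}\gamma_n}$:
\begin{itemize}
\item[(i)] $\alpha_n/q^n$ and $\gamma_n/q^n$ have positive limits;
\item[(ii)] $\alpha_n\le\kappa\gamma_n$, where $1\le\kappa<q^{-1}+q-1$;
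\item[(iii)] $h(n)\sim s^n$;
\item[(iv)] $\lambda_n\le\beta_{n+1}-c\beta_{n+2}$, where
$(1+q)/(1+q^2)<c<1/q$;
\item[(v)] $\beta_1\le\beta_0$;
\item[(vi)] $\beta_n-c\beta_{n+1}$ is eventually nonincreasing.
\end{itemize}
Conditions (i) and (iii) alone imply (\ref{hyp}).
\medskip

Put $D_n(x)=\sum_{k=0}^nh(k)R_k(x)$. The recurrence (\ref{rec}) can be
written as
$xR_k=\gamma_k(R_k-R_{k+1})-\alpha_k(R_{k-1}-R_k)$.
If we multiply by $h(k)$ and sum over $k\le n$, the right hand side
telescopes, and
\begin{equation}\label{tel}
xD_n(x)=\gamma_nh(n)\bigl(R_n(x)-R_{n+1}(x)\bigr).
\end{equation}

The first theorem says that on $S$ the polynomial $R_n$ behaves like a
cutoff function for the interval $[0,q^n]$.

\begin{thm}
Assume (\ref{hyp}). Then $S\subset[0,\infty)$, and for $x\in S$ and $n\ge0$
\begin{align}
x^l|R_n(x)|&\le C_l\,q^{nl},\qquad l=0,1,2,\ldots,\label{decay}\\
|R_n(x)-R_{n+1}(x)|&\le Cxq^{-n},\label{diff}
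\end{align}
where $C_l$ does not depend on $x$ or $n$. Moreover
\begin{equation}\label{mass}
\mu([0,q^k])\le Cs^{-k},\qquad k\in\mathbb Z.
\end{equation}
\end{thm}

\begin{proof}
For real $x$ let $M_n(x)=\max_{k\le n}|R_k(x)|$. Since $s>1$, we have
$\sum_{k\le n}h(k)\le Ch(n)$, so (\ref{tel}) gives
\begin{equation}\label{step}
|R_n(x)-R_{n+1}(x)|\le C|x|q^{-n}M_n(x).
\end{equation}
Thus $M_{n+1}(x)\le(1+C|x|q^{-n})M_n(x)$. As $M_0=1$ and
$\sum_{k<n}q^{-k}\le Cq^{-n}$, it follows that
\begin{equation}\label{growth}
M_n(x)\le\exp(C|x|q^{-n}).
\end{equation}

We have $\int\sum_nR_n^2\,d\mu=\sum_n1/h(n)<\infty$, so $R_n(x)\to0$ for
$\mu$-almost every $x$. For such an $x$ choose $m$ for which $|R_m(x)|$ is
maximal. Then $|R_m(x)|\ge R_0=1$, and by (\ref{rec})
$$|x-\beta_m|\,|R_m(x)|=|\gamma_mR_{m+1}(x)+\alpha_mR_{m-1}(x)|
\le\beta_m|R_m(x)|.$$
Hence $0\le x\le2\beta_m\le Cq^m$, and (\ref{growth}) yields
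$\sup_n|R_n(x)|=M_m(x)\le C$. The inequalities $x\ge0$ and $|R_n(x)|\le C$
hold almost everywhere, so by continuity they hold on all of $S$.

This proves (\ref{decay}) for $l=0$, and turns (\ref{step}) into
(\ref{diff}). For larger $l$, (\ref{decay}) follows by induction, because
(\ref{rec}) gives
$$x|R_n(x)|\le Cq^n\bigl(|R_{n-1}(x)|+|R_n(x)|+|R_{n+1}(x)|\bigr).$$

Summing (\ref{diff}) we get $|1-R_n(x)|\le Cxq^{-n}$ on $S$. So there is a
fixed integer $t\ge0$ such that $R_n\ge1/2$ on $S\cap[0,q^{n+t}]$ for all
$n\ge0$. Consequently
$$\mu([0,q^{n+t}])\le4\int R_n^2\,d\mu=\frac4{h(n)}\le Cs^{-n}.$$
This is (\ref{mass}) for $k\ge t$. For $k<t$ we simply use
$\mu(S)=1\le s^ts^{-k}$.
\end{proof}

\section{Boundedness of Dirichlet kernel}
The Dirichlet kernel and the partial sums of the expansion of $f\in C(S)$
are
$$K_n(x,y)=\sum_{k=0}^nh(k)R_k(x)R_k(y),\qquad
s_n(f,x)=\int_SK_n(x,y)f(y)\,d\mu(y).$$
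In particular $K_n(0,y)=D_n(y)$. By Remark 1, the next result contains
\cite[Theorem 2]{OS}.

\begin{thm}
Assume (\ref{hyp}). Then
$$L=\sup_{n\ge0}\,\sup_{x\in S}\int_S|K_n(x,y)|\,d\mu(y)<\infty,$$
and $s_n(f)\to f$ uniformly on $S$ for every $f\in C(S)$.
\end{thm}

\begin{proof}
We begin with the kernel at $0$. Fix an integer $l\ge1$ with $sq^l<1$. For
$y\in S$ we have
$$|D_n(y)|\le Cs^n,\qquad y^l|D_n(y)|\le Cs^nq^{nl}.$$
The first bound comes from the definition of $D_n$ and (\ref{decay}) with
exponent $0$, the second from (\ref{tel}) and (\ref{decay}) with exponent
$l-1$. Use the first on $[0,q^n]$, and the second on each of the intervals
$(q^{n-j+1},q^{n-j}]$, $j\ge1$. By (\ref{mass}),
\begin{equation}\label{zero}
\int_S|D_n|\,d\mu\le Cs^ns^{-n}+C\sum_{j=1}^\infty s^nq^{(j-1)l}s^{j-n}\le C.
\end{equation}

Next, for $x\in S$, $x>0$, the estimates (\ref{diff}) and (\ref{decay}) with
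exponent $1$ give
\begin{equation}\label{var}
\sum_{k=0}^\infty|R_k(x)-R_{k+1}(x)|
\le C\sum_{k:\,q^k\ge x}\frac x{q^k}+C\sum_{k:\,q^k<x}\frac{q^k}x\le C,
\end{equation}
since both sums are geometric with terms at most $1$. For $x=0$ the left
hand side vanishes.

Now $h(k)R_k=D_k-D_{k-1}$, where $D_{-1}=0$, so summation by parts gives
(\ref{abel}). By (\ref{zero}), (\ref{var}) and the boundedness of $R_n$ on
$S$,
$$\int_S|K_n(x,y)|\,d\mu(y)
\le C\Bigl(\sum_{k=0}^{n-1}|R_k(x)-R_{k+1}(x)|+|R_n(x)|\Bigr)\le C.$$
Thus $L<\infty$. If $p$ is a polynomial and $n\ge\deg p$, then $s_n(p)=p$,
so that $\|s_n(f)-f\|_\infty\le(L+1)\|f-p\|_\infty$. The Weierstrass theorem
completes the proof.
\end{proof}

\noindent{\bf Remark 2.} We have not used the description of $\mu$ given in
\cite[Theorem 1]{OS}. It states that under (i)--(vi) the measure is carried
by points $\xi_1>\xi_2>\cdots$ with
$$\xi_n\sim q^n,\qquad\sup_n\xi_{n+1}/\xi_n<1,\qquad
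\mu([0,\xi_n])\sim s^{-n}.$$
For completeness we show how to recover it, without (ii) and (vi).

The points are located by the argument of \cite{OS}. In the orthonormal
basis $(-1)^n\sqrt{h(n)}R_n$, multiplication by $x$ is a compact nonnegative
Jacobi matrix with diagonal entries $\beta_n$ and off-diagonal entries
$\lambda_n$. Its positive eigenvalues $\xi_1>\xi_2>\cdots$ are simple and
make up $S\setminus\{0\}$. Since $c>1$, (iv) and (v) show that $\beta_n$ is
nonincreasing and that
$$\beta_0-\lambda_0\ge c\beta_2,\qquad
\beta_i-\lambda_{i-1}\ge c\beta_{i+1},\qquad
\beta_i-\lambda_{i-1}-\lambda_i\ge c\beta_{i+2}\qquad(i\ge1).$$
By Gershgorin's theorem, for $n\ge2$ the block with indices $0,\ldots,n-1$
has no eigenvalue below $c\beta_n$. Now let $b=\lim\beta_n/q^n$ and
$\theta=1-cq\in(0,1-q)$. By (iv), in the block with indices $\ge n-1$ the
first row sum is at most $bq^{n-1}(1+q\theta+o(1))$. The other row sums are
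at most $bq^{n-1}(q+q\theta+q^2\theta+o(1))$, and $q+q^2\theta<1$. The
minimax principle therefore gives
$$bq^n(c+o(1))\le\xi_n\le bq^{n-1}(1+q\theta+o(1)).$$
So $\xi_n\sim q^n$ and $\limsup\xi_{n+1}/\xi_n\le(1+q-cq^2)/c<1$.

The masses come from our Theorem 1. By (\ref{mass}), $\mu(\{0\})=0$ and
$\mu([0,\xi_n])\le Cs^{-n}$. For the reverse bound, the probability measure
$h(m)R_m^2\,d\mu$ has mean $\beta_m$, so it gives mass at least $1/2$ to
$[0,2\beta_m]$. Its density with respect to $\mu$ is at most $Cs^m$ by
(\ref{decay}). Hence $\mu([0,2\beta_m])\ge s^{-m}/C$. It remains to take
$m=n+r$, with a fixed $r$ so large that $2\beta_{n+r}\le\xi_n$ for all $n$.

\medskip
\noindent{\bf Example.} Let $0<q<1$, $0<a<1/q$ and $b<1/q$. The little
$q$-Jacobi polynomials \cite[Section 14.12]{KLS} satisfy (\ref{rec}) with
$\gamma_0=(1-aq)/(1-abq^2)$ and, for $n\ge1$,
\begin{align*}
\gamma_n&=q^n\,\frac{(1-aq^{n+1})(1-abq^{n+1})}
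{(1-abq^{2n+1})(1-abq^{2n+2})},\\
\alpha_n&=aq^n\,\frac{(1-q^n)(1-bq^n)}{(1-abq^{2n})(1-abq^{2n+1})}.
\end{align*}
Here $\gamma_n\sim q^n$ and $h(n+1)/h(n)=(aq)^{-1}(1+O(q^n))$, so
(\ref{hyp}) holds with $s=(aq)^{-1}$. Theorem 2 thus applies in this whole
range of parameters, which includes the little $q$-Laguerre ($b=0$) and
little $q$-Legendre ($a=b=1$) polynomials. The latter never satisfy (iv),
because letting $n\to\infty$ there would give
$1\le2\sqrt q\,(1-cq)<2\sqrt q\,(1-q)<1$.

\end{document}
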